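\documentclass[12pt,a4paper]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\def\ind{\operatorname{ind}}
\def\tr{\operatorname{tr}}
\def\Ch{\operatorname{Ch}}
\def\End{\operatorname{End}}
\def\Mat{\operatorname{Mat}}
\def\res{\operatorname{res}}
\def\vol{\operatorname{vol}}
\def\Todd{\operatorname{Todd}}
\def\htop{h_{\mathrm{top}}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\hot{\widehat{\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Index of elliptic operators for a diffeomorphism\\ and topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
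\maketitle

\begin{abstract}
The index formula of Savin and Sternin for operators associated with a diffeomorphism uses a Todd class in the cyclic cohomology of an algebraic crossed product. To cover all elliptic operators, they proposed to extend this class to an inverse-closed subalgebra of the $C^*$-crossed product. We prove that a continuous extension exists if and only if the topological entropy of the diffeomorphism is zero. The same criterion holds for the transverse fundamental class of Connes. For zero entropy we obtain the index formula for all elliptic operators. For positive entropy no continuous cyclic cocycle, of any degree and on any such Fr\'echet algebra, computes the index.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $g$ be a $C^\infty$ diffeomorphism of a connected closed manifold $M$, and let $T$ be the unitary shift by $g$ on half-densities. We consider finite sums
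\begin{equation}\label{op}
 D=\sum_k D_kT^k: L^2(M,\mathbb{C}^N)\longrightarrow L^2(M,\mathbb{C}^N),
\end{equation}
where the $D_k$ are pseudodifferential operators of order zero. Such an operator is \emph{elliptic} if its symbol $\sigma(D)=\sum\sigma(D_k)T^k$ is invertible over the $C^*$-crossed product $C(S^*M)\rtimes\ZZ$. Elliptic operators are Fredholm \cite{AL}. Savin and Sternin \cite{SS} proved the formula
\begin{equation}\label{index}
 \ind D=(2\pi i)^{-\dim M}\bigl\langle[\sigma(D)],\Todd(T^*_{\mathbb{C}}M)\bigr\rangle
\end{equation}
under the additional assumption that $\sigma(D)^{-1}$ is again a finite sum. This assumption is restrictive: it fails already for $1-\frac12T$. The Todd class in \eqref{index} is a cyclic cohomology class of the algebra of finite sums, so for a general elliptic operator the right-hand side is not defined. In \cite[Sec.~8.3]{SS} the problem is posed of extending the Todd class to a \emph{local} algebra, that is, to a subalgebra of the $C^*$-crossed product closed under taking inverses. The purpose of this paper is to determine when this can be done.

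The question is older than formula \eqref{index}. Connes \cite{Con86} associated with a group acting on an oriented manifold $X$ the transverse fundamental cocycle $\int(a_0\,da_1\cdots da_n)_0$. He extended it to a local algebra when $\dim X=1$ and when the action is almost isometric. For a general action he replaced $X$ by its bundle of metrics. This gives a map on $K$-theory, but not a cocycle on a local algebra over $X$. Local smooth crossed products are also available when the derivatives of $g^k$ grow slowly \cite{Bost,Schw}; the index theory of isometric actions \cite{NSS} is based on them. The later index theorems for nonisometric actions and for canonical transformations \cite{Per,GKN,SaSc} work with algebraic crossed products. On the negative side, it is an observation of Gromov that the area class of the group $\ZZ^2\rtimes\ZZ$, for a hyperbolic matrix, has no cocycle of polynomial growth (see \cite{Gr93}). We know of no earlier general criterion.

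Our main result is the following equivalence:
\begin{equation}\label{crit}
 \text{the Todd class extends to a local algebra}\quad\Longleftrightarrow\quad \htop(g)=0 .
\end{equation}
Here algebras are Fr\'echet and cocycles are continuous. The same equivalence holds for the transverse fundamental class. If the entropy is zero, then \eqref{index} holds for every elliptic operator, even when the derivatives of $g^k$ grow exponentially. If the entropy is positive, then the extension is impossible for every choice of the algebra, of the cocycle in the class, and of the degree of this cocycle. No assumption is made on hyperbolicity, on periodic points, or on the action of $g$ in homology.

The two implications use different methods. For zero entropy, Yomdin's theorem \cite{Yom} allows us to build a measurable Riemannian metric of finite volume in which the iterates of $g$ grow subexponentially. The cocycles are then estimated in this metric. For the converse, we note that in a local algebra the products $a(x)a(gx)\cdots a(g^Nx)$ of matrix functions of norm at most one grow subexponentially. Out of such products we construct cyclic cycles that measure the volume growth of $g^N$. The main difficulty is that a periodic cocycle can have arbitrarily high degree, so a differential form must be lifted to a periodic cycle with control of norms. We do this with the Koszul complex of the orbit equations $x_{j}=g(x_{j-1})$. This is a quantitative version of the comparison between cyclic and infinitesimal cohomology due to Feigin and Tsygan \cite{FT}. The lower bound for volume growth adapts the arguments of Przytycki and Newhouse \cite{Prz,New}. For a different operator-theoretic obstruction governed by entropy, see Voiculescu \cite{Voi}.

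The paper is arranged as follows. Section~\ref{s1} contains the definitions, and Sec.~\ref{s2} the statements. The extension for zero entropy is constructed in Sec.~\ref{s3}. The converse is proved in Secs.~\ref{s4} and~\ref{s5}. In Sec.~\ref{s6} we return to the index formula. The last section contains examples and consequences for Fredholm modules and for other groups.

\section{Local algebras and cyclic cocycles}\label{s1}

Let $X$ be a connected closed oriented manifold of dimension $n\ge1$, and let $g$ be an orientation-preserving $C^\infty$ diffeomorphism of $X$. Denote by $A$ the algebra of finite sums $a=\sum a_kT^k$, where $a_k\in C^\infty(X)$ and $TfT^{-1}=f\circ g$. Its $C^*$-completion is $\overline A=C(X)\rtimes\ZZ$.

\paragraph{Local algebras.}
\begin{definition}
A \emph{local algebra} is a Fr\'echet algebra $\cA$ with $A\subset\cA\subset\overline A$ such that the second inclusion is continuous and every matrix over $\cA$ that is invertible over $\overline A$ is invertible over $\cA$.
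\end{definition}

A local algebra has the same $K$-theory as $\overline A$. The inclusion $C^\infty(X)\subset\cA$ is continuous by the closed graph theorem.

\begin{lemma}\label{powers}
Let $b$ be a matrix over a local algebra $\cA$ whose $C^*$-norm is at most one. Then for each $\delta>0$ the entries of $e^{-\delta j}b^j$, $j\ge0$, form a bounded subset of $\cA$.
\end{lemma}

\begin{proof}
The invertible matrices over $\cA$ form an open set. In a Fr\'echet algebra this implies that inversion is continuous \cite{Zel}. Hence $(z-b)^{-1}$ is a continuous $\cA$-valued function on the circle $|z|=e^\delta$, and we can use the formula $b^j=(2\pi i)^{-1}\oint z^j(z-b)^{-1}dz$.
\end{proof}

\paragraph{Cocycles.}
By a \emph{cocycle} on $\cA$ we mean a finite collection $\varphi=\{\varphi_j\}$ of continuous normalized Hochschild cochains of degrees $j\equiv n \pmod 2$ such that $(b+B)\varphi=0$. A periodic cyclic cohomology class of $A$ \emph{extends} to $\cA$ if it is represented by the restriction of such a cocycle.

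The transverse fundamental cocycle is
\begin{equation}\label{fund}
 [X](a^0,\ldots,a^n)=\frac1{n!}\int_X(a^0\,da^1\cdots da^n)_0 ,
\end{equation}
where $dT=0$ and the subscript $0$ denotes the coefficient of $T^0$.

More generally, let $E$ be a $g$-bundle, that is, a complex vector bundle with an isomorphism $g^*E\to E$. Let $\widetilde T$ be the corresponding shift on sections, and let $\nabla$ be a connection with curvature $\theta$. The equivariant Chern character $\Ch(E)$ (see \cite{Gor} and \cite[Sec.~7.1]{SS}) is represented by a cocycle whose components are fixed linear combinations of the functionals
\begin{equation}\label{char}
 \int_X\tr_E\bigl(a^0\theta^{i_0}[\nabla,a^1]\theta^{i_1}\cdots[\nabla,a^j]\theta^{i_j}\bigr)_0,
 \qquad j+2\sum i_s=n .
\end{equation}
In this formula $T$ is replaced by $\widetilde T$. The class $\Ch(E)$ does not depend on $\nabla$. By homotopy invariance of periodic cyclic cohomology, it does not change under a homotopy of the isomorphism $g^*E\to E$. Using polar decomposition, \emph{we always take this isomorphism to be unitary}.

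The Todd class in \eqref{index} is obtained for $X=S^*M\times\mathbb{S}^1$, with the codifferential of $g$ acting on the first factor. It equals $\Ch(E)$ for a certain rational linear combination $E$ of tensor bundles of $M$, of total rank one \cite[Secs.~3 and~7.2]{SS}.

\paragraph{The Bott element.}
Let $\beta\in K_n(C^\infty(X))$ be the class induced by the Bott generator of an open ball in $X$. Its Chern character is nonzero and has only a component of degree $n$. Thus the pairing of $\beta$ with $[X]$ is nonzero, and so is its pairing with $\Ch(E)$ if $E$ has nonzero rank.

\section{Extension theorem}\label{s2}

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] The topological entropy of $g:X\to X$ is zero.
\item[\rm(b)] There is a local Banach algebra to which the functionals \eqref{fund} and \eqref{char} extend by continuity. In particular, $[X]$ and all the classes $\Ch(E)$ extend to this algebra.
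\item[\rm(c)] There is a cocycle $\varphi$ on some local algebra such that $\langle\beta,\varphi\rangle\ne0$.
\end{enumerate}
\end{theorem}

For the index problem this gives the following result.

\begin{theorem}\label{thindex}
Let $g$ be a $C^\infty$ diffeomorphism of a connected closed manifold $M$.
\begin{enumerate}
\item If $\htop(g)=0$, then the Todd class extends to a local algebra, and formula \eqref{index} holds for every elliptic operator \eqref{op}.
\item If $\htop(g)>0$, then the Todd class extends to no local algebra. Moreover, no cocycle on a local subalgebra of $C(S^*M)\rtimes\ZZ$ computes the index, even if this is required only for pseudodifferential operators.
\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(c) is clear. The rest of the proof of Theorem~\ref{main} consists of three steps.
\begin{enumerate}
\item In Sec.~\ref{s3} we prove (a)$\Rightarrow$(b).
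\item In Sec.~\ref{s4} we show that (c) forces certain integrals of the derivatives of $g^N$ to grow subexponentially.
\item In Sec.~\ref{s5} we show that for positive entropy one of these integrals grows exponentially.
\end{enumerate}

\section{Diffeomorphisms of zero entropy}\label{s3}

In this section $\htop(g)=0$, and connectedness of $X$ is not used. We fix a smooth Riemannian metric on $X$.

\subsection{A metric of finite volume}

We use Yomdin's theorem in the following form (\cite{Yom,Gr87}, see also \cite{Buz}). For a $C^\infty$ diffeomorphism $g$ and each $\delta>0$ there is a constant $C$ with this property: for every $N$, the manifold $X$ is covered, up to a null set, by the images of at most $Ce^{(\htop(g)+\delta)N}$ smooth maps $\psi$ of the unit $n$-cube such that $\|D(g^j\circ\psi)\|\le1$ for $0\le j\le N$.

Let $V(N)$ be the volume of the submanifold
$$
 \{(g^{-N}x,\ldots,g^Nx):x\in X\}\subset X^{2N+1}.
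$$
Since the entropy is zero, the theorem gives $V(N)\le C(2N+1)^{n/2}e^{2\delta N}$ for each $\delta>0$.

Let $\log v$ be the least concave majorant on $[0,\infty)$ of the sequence equal to $0$ for $N=0$ and to $\log\bigl(N^2(1+V(N))\bigr)$ for $N\ge1$. Put $v(-k)=v(k)$. Then $v(k)$ is nondecreasing in $|k|$, and
\begin{equation}\label{weight}
 v(0)=1,\quad v(k)\ge|k|,\quad v(k+l)\le v(k)v(l),\quad \lim_{k\to\infty}v(k)^{1/k}=1 .
\end{equation}

\begin{lemma}\label{metric}
The formula
$$
 |\xi|_*^2=\sum_{j\in\ZZ}v(j)^{-2}|Dg^j\xi|^2,\qquad \xi\in T_xX,
$$
defines a Riemannian metric for almost all $x$. This measurable metric has finite volume and satisfies $|\xi|\le|\xi|_*$ and $|Dg^k\xi|_*\le v(k)|\xi|_*$.
\end{lemma}

\begin{proof}
The inequalities follow from \eqref{weight}. Put $Q_j=(Dg^j)^*Dg^j$. We expand the determinant of $\sum v(j)^{-2}Q_j$ by the Cauchy--Binet formula and group the minors according to the largest value $N$ of $|j|$ that occurs in them. This gives
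$$
 \det\Bigl(\sum_j v(j)^{-2}Q_j\Bigr)^{1/2}\le\sum_{N\ge0}v(N)^{-1}\det\Bigl(\sum_{|j|\le N}Q_j\Bigr)^{1/2}.
$$
The integral of the right-hand side is $\sum V(N)/v(N)<\infty$. All eigenvalues of the matrix on the left are at least one, so this matrix is finite almost everywhere.
\end{proof}

For a measurable form $\omega$ of degree $s$, with values in scalars or in $\End E$, let $\|\omega\|_*$ be the essential supremum of its norm in the new metric. This norm is finite for smooth forms. Since $\widetilde T$ is unitary in the fibers, we have
\begin{equation}\label{forms}
 \|\widetilde T^k\omega\widetilde T^{-k}\|_*\le v(k)^s\|\omega\|_*,\qquad
 \int_X|\omega|\,\vol\le C\|\omega\|_* .
\end{equation}
In the second inequality $|\omega|$ and $\vol$ refer to the smooth metric. It holds because every product of square roots of distinct eigenvalues of the new metric is bounded by its volume density.

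\subsection{The algebra}

For $a=\sum a_kT^k\in A$ put
$$
 \|a\|_0=\sum_k v(k)^{n+2}\|a_k\|_{\infty},\qquad \|a\|_1=\sum_k v(k)^n\|da_k\|_* .
$$
By \eqref{weight} and \eqref{forms}, the first norm is submultiplicative and
\begin{equation}\label{leib}
 \|aa'\|_1\le\|a\|_1\|a'\|_0+\|a\|_0\|a'\|_1 .
\end{equation}
Let $\cA_0$ and $\cA$ be the completions of $A$ in the norms $\|\cdot\|_0$ and $\|\cdot\|_0+\|\cdot\|_1$, respectively. Convergence in $\|\cdot\|_*$ implies convergence in the sense of distributions, by \eqref{forms}. Hence the maps $\cA\to\cA_0\to\overline A$ are injective.

\begin{lemma}
The Banach algebra $\cA$ is local.
\end{lemma}

\begin{proof}
1. We recall the weighted Bochner--Phillips theorem \cite{BP,Bas}. Suppose that the Fourier coefficients of a function on the circle with values in a unital Banach algebra are summable with a symmetric submultiplicative weight of subexponential growth. If all values of the function are invertible, then the inverse function has the same summability.

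Let $a$ be a matrix over $\cA_0$ that is invertible over $\overline A$. We apply the theorem to $z\mapsto\sum z^ka_kT^k$, the orbit of $a$ under the dual action of the circle. The inverse function is the orbit of $a^{-1}$. Therefore $a^{-1}$ is a matrix over $\cA_0$.

2. It follows from \eqref{leib} that $\|b^j\|_1\le j\|b\|_0^{j-1}\|b\|_1$. So $1-b$ is invertible in $\cA$ whenever $b\in\cA$ and $\|b\|_0<1$. If $a\in\cA$ is invertible in $\cA_0$, choose $a'\in A$ close to $a^{-1}$ in $\cA_0$. Then $aa'$ and $a'a$ are invertible in $\cA$, and hence so is $a$. The same argument applies to matrices.
\end{proof}

\paragraph{Estimate of the cocycles.}
Put $\Gamma_k=\nabla-\widetilde T^k\nabla\widetilde T^{-k}$. Up to sign, this $1$-form is a sum of $|k|$ forms $\widetilde T^i\Gamma_1\widetilde T^{-i}$ with $|i|\le|k|$. Hence $\|\Gamma_k\|_*\le Cv(k)^2$. We have
$$
 [\nabla,a_k\widetilde T^k]=(da_k+a_k\Gamma_k)\widetilde T^k .
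$$
Substitute monomials $a^s_{k_s}\widetilde T^{k_s}$ in \eqref{char} and move all shifts to the right. Each $\widetilde T^{k_s}$ passes through forms of total degree at most $n$, which costs a factor of at most $v(k_s)^n$. Summing over $k_0,\ldots,k_j$, we see that \eqref{char} is bounded by $C\prod_s(\|a^s\|_0+\|a^s\|_1)$.

Thus the functionals extend to $\cA$, and the cocycle identities persist by continuity. The case of a trivial bundle gives \eqref{fund}. This proves (a)$\Rightarrow$(b).

\section{Periodic cycles of subexponential growth}\label{s4}

We now assume condition (c). Embed $X$ in some $\RR^p$ and use the induced metric. For $m\ge1$ put $G=g^m$. Let $w(x)\ge1$ be the Hilbert--Schmidt norm of the map induced by $DG(x)$ on the full exterior algebra, and put
$$
 W_N(x)=w(x)\,w(Gx)\cdots w(G^{N-1}x).
$$

\begin{proposition}\label{upper}
There is a positive integer $r$, depending only on $\varphi$, such that for all $m\ge1$, $0\le l\le n$ and $\delta>0$ we have
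\begin{equation}\label{integral}
 \int_X\|\Lambda^lDG^N\|^{r+1}\,W_N^{-r}\,\vol=O(e^{\delta N}),\qquad N\to\infty .
\end{equation}
\end{proposition}

The proof occupies this section. The number $m$ is fixed throughout, and all constants may depend on it.

\subsection{The Koszul algebra of an orbit}

Extend $G$ to a smooth map of $\RR^p$ that near $X$ is the composition of $G$ with the nearest-point projection. The definition of $w$ then makes sense on $\RR^p$ and gives a smooth extension of $w$. Let $a(x)$ be the matrix of the pull-back map $DG(x)^*$ on $\Lambda(\RR^p)^*$, divided by $w(x)$. It is smooth, and $\|a(x)\|\le1$.

Choose smooth functions $\zeta=(\zeta_1,\ldots,\zeta_{p-n})$ on $\RR^p$ that vanish on $X$. Introduce variables $x_0,\ldots,x_N\in\RR^p$; we call their numbers \emph{sites}. Consider the scalar components $e_\nu$ of the vector functions
$$
 \zeta(x_0),\qquad x_j-G(x_{j-1}),\quad 1\le j\le N .
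$$
For each $e_\nu$ introduce an odd variable $\eta_\nu$, attached to the site $0$ or $j$, respectively. We obtain a graded commutative algebra with an odd differential $\partial$:
$$
 \cK=C^\infty(\RR^{p(N+1)})\otimes\Lambda[\eta]=\cK_0\hot\cdots\hot\cK_N,\qquad \partial\eta_\nu=e_\nu .
$$
Here $\cK_j$ is the algebra of the variables at the site $j$. We regard all the $\cK_j$ as subalgebras of a single Fr\'echet algebra, with $p$ even and $p$ odd variables. The substitution $x_j=G^jx$, $\eta=0$ is a homomorphism
$$
 \res:\cK\longrightarrow C^\infty(X),\qquad \res\circ\,\partial=0 .
$$

Let $C_j(\cK)$ be the normalized Hochschild chains, formed with completed tensor products. With the usual sign rules, the operators $b$, $B$ and $\partial$ are pairwise anticommuting differentials \cite[Chap.~5]{Lod}.

Let $\Omega(\cK)$ be the graded commutative algebra obtained by adjoining the odd generators $dx$ and the even generators $d\eta$. We grade it by the number of these generators. It has anticommuting differentials $d$ and $\partial$, and $\partial(d\eta_\nu)=-de_\nu$. There are two standard maps
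$$
 \pi:C_j(\cK)\to\Omega^j(\cK),\qquad \varepsilon:\Omega^j(\cK)\to C_j(\cK).
$$
The first is $\pi(F_0\otimes\cdots\otimes F_j)=\pm F_0\,dF_1\cdots dF_j/j!$. The second takes $F\,dv_1\cdots dv_j$, where the $v_i$ are coordinates, to the graded antisymmetrization of $F\otimes v_1\otimes\cdots\otimes v_j$ in the last $j$ places. They satisfy
\begin{equation}\label{hkr}
 \pi b=0,\quad \pi B=d\pi,\quad \pi\partial=\partial\pi,\quad b\varepsilon=0,\quad \pi\varepsilon=1 .
\end{equation}

\subsection{Tame sequences}

A \emph{run} is an entry of a matrix $a(x_i)a(x_{i+1})\cdots a(x_j)$. Given a number $c$ and a bounded set $\mathfrak B$, a \emph{monomial of type} $(c,\mathfrak B)$ is a product of at most $c$ runs and at most $c$ one-site factors taken from $\mathfrak B$.

\begin{definition}
A sequence of tensors $z_N\in\cK\hot\cdots\hot\cK$, with a fixed number of factors, is \emph{tame} if there exist $c$ and $\mathfrak B$, independent of $N$, such that
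$$
 z_N=\sum_i\lambda_iF_i,\qquad\sum_i|\lambda_i|\le cN^c,
$$
where the $F_i$ are tensor products of monomials of type $(c,\mathfrak B)$.
\end{definition}

We use the same term for normalized chains with tame representatives. We also use it when each $F_i$ is multiplied by a bounded number of the generators $dx$, $d\eta$. If a sequence depends on further indices, the type is understood to be independent of them.

\begin{lemma}\label{growth}
If $z_N\in C_j(\cK)$ is tame, then $\varphi_j(\res z_N)=O(e^{\delta N})$ for each $\delta>0$.
\end{lemma}

\begin{proof}
The image of a run under $\res$ is an entry of
$$
 T^{mi}(aT^m)^{j-i+1}T^{-m(j+1)} .
$$
The image of a one-site factor is $T^{mi}fT^{-mi}$, where $f$ ranges over a bounded subset of $C^\infty(X)$. The elements $aT^m$ and $T^{\pm m}$ have $C^*$-norm at most one. By Lemma~\ref{powers} and the continuity of multiplication, each continuous seminorm of $\cA$ is $O(e^{\delta N})$ on the images of monomials of a fixed type, for each $\delta>0$. It remains to use the continuity of $\varphi_j$.
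\end{proof}

\begin{lemma}\label{solve}
{\rm1.} Products, partial derivatives and the maps $b,B,\partial,\pi,\varepsilon$ preserve tameness.

{\rm2.} Let $t_N\in C_j(\cK)$ be tame, with $bt_N=0$ and $\pi t_N=0$. Then there is a tame sequence $t'_N\in C_{j+1}(\cK)$ with $bt'_N=t_N$ and $\pi t'_N=0$.
\end{lemma}

\begin{proof}
1. Fix a site $i$. A run passing through $i$ is a sum of a bounded number of products of a run to the left of $i$, an entry of $a(x_i)$, and a run to the right of $i$. Hence a monomial is a sum of a bounded number of products
\begin{equation}\label{split}
 F_{<i}\,F_i\,F_{>i},
\end{equation}
where $F_i$ lies in a bounded subset of $\cK_i$, and the outer factors are monomials in the sites to the left and to the right of $i$. Their types are controlled by the original type. Thus a derivative at the site $i$ preserves tameness, uniformly in $i$. Summation over the sites costs a factor $N+1$. This proves the first assertion, the other operations being immediate.

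2. Consider the Koszul bimodule resolution of $\cK_i$. It is obtained from $\cK_i\hot\cK_i$ by adjoining a generator $dv$ for each coordinate $v$, with differential $dv\mapsto v\otimes1-1\otimes v$. It has a continuous linear contraction $h_i$ onto $1\otimes\cK_i$. For the even variables this is given by Hadamard's integral formula, and for the odd variables it is finite-dimensional linear algebra in each degree. We use the same $h_i$ for all $i\ge1$. Let $\mu_i$ be the corresponding projection: it takes $F\otimes F'$ to $1\otimes FF'$ and vanishes in positive degrees.

The tensor product of these resolutions is the Koszul resolution of $\cK$. It has the contraction
$$
 h=\sum_{i=0}^N\mu_0\otimes\cdots\otimes\mu_{i-1}\otimes h_i\otimes1\otimes\cdots\otimes1 .
$$
This map preserves tameness. Indeed, split both tensor factors as in \eqref{split}. The $i$th summand moves $F_{<i}$ to the second tensor factor, applies $h_i$ at the site $i$, and leaves the rest unchanged. The values of $h_i$ that occur form a bounded set. Since the one-site algebra is a nuclear Fr\'echet space, these values are sums $\sum\lambda_sf_s\otimes f'_s$ with $\sum|\lambda_s|\le1$ and with $f_s,f_s'$ in a fixed bounded set \cite[Chap.~45]{Tre}.

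3. Let $b'$ be the differential of the normalized bar resolution of $\cK$, and let $s$ be its standard contraction, which inserts a unit. Antisymmetrization is a bimodule chain map $\varepsilon$ from the Koszul resolution to the bar resolution. Define bimodule maps $\psi$ and $H$ by $\psi=1$, $H=0$ in degree zero, and inductively on the generators $1\otimes F_1\otimes\cdots\otimes F_j\otimes1$ by
$$
 \psi=h\psi b',\qquad H=s(1-\varepsilon\psi-Hb').
$$
Then $\psi$ is a chain map to the Koszul resolution, and $1-\varepsilon\psi=b'H+Hb'$. In each fixed degree $H$ is built from a fixed number of operations that preserve tameness.

Passing to Hochschild complexes, we obtain $1-\varepsilon\psi=bH+Hb$ on $C(\cK)$. Thus $t_N=\varepsilon\psi t_N+bHt_N$. Applying $\pi$ and using \eqref{hkr}, we find that $\psi t_N=0$. So we can take $t'_N=(1-\varepsilon\pi)Ht_N$.
\end{proof}

\subsection{A closed form}

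Let $y=(y_1,\ldots,y_n)$ consist of $n-l$ of the coordinates of $x_0$ and $l$ of the coordinates of $x_N$. We choose the same coordinates for all $N$, and put $dy=dy_1\cdots dy_n$. The functions $(e,y)$ are as numerous as the even variables. Let $J$ be their Jacobian determinant, and put
$$
 W=w(x_0)\cdots w(x_{N-1}),\qquad u=J/W .
$$
On the set $u\ne0$ the functions $(e,y)$ are local coordinates. There we have the commuting vector fields $\xi_\nu=\partial/\partial e_\nu$.

\begin{lemma}\label{cramer}
The function $u$ is tame. The coefficients of the vector fields $u\xi_\nu$ in the coordinates $x_0,\ldots,x_N$ extend to tame functions on $\RR^{p(N+1)}$.
\end{lemma}

\begin{proof}
The determinant $J$ is the coefficient of the top form $\bigwedge_\nu de_\nu\wedge dy$. We eliminate the sites in the order $N,N-1,\ldots,1$. In the presence of the $p$ factors $de_\nu$ of the site $j$, a form in $dx_j$ can be replaced by its pull-back under $DG(x_{j-1})$. Therefore $J/W$ is a finite sum of entries of $a(x_0)\cdots a(x_{N-1})$, multiplied by fixed smooth functions of $x_0$.

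By Cramer's rule, a coefficient of $J\xi_\nu$ is computed, up to sign, in the same way, but with $de_\nu$ omitted and the differential of one coordinate inserted. The inserted differential contributes an operator of exterior multiplication at its site. The omitted factor contributes an operator of interior multiplication at its site, or changes the functions of $x_0$ if this site is $0$. After division by $W$ we again obtain a product of the matrices $a(x_j)$, interrupted at most twice by constant matrices.
\end{proof}

Let $k\ge n$ be an integer, and let $r\ge2k+5$ be odd. Let $\gamma$ be a smooth function on $\RR^p$, and put $f=\gamma(x_0)u^r$. Define
\begin{equation}\label{omega}
 \omega_{n+i}=\sum_{|\alpha|=i}\frac{(d\eta)^\alpha}{\alpha!}\,(\xi^\alpha f)\,dy\in\Omega^{n+i}(\cK),\qquad n\le n+i\le k+1 ,
\end{equation}
and $\omega_j=0$ for $j<n$.

\begin{lemma}\label{closed}
The forms $\omega_j$ are smooth and tame, and $\partial\omega_j+d\omega_{j-1}=0$ for $j\le k+1$.
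\end{lemma}

\begin{proof}
We have
$$
 \xi_\nu(u^qF)=u^{q-2}\bigl(qF\,(u\xi_\nu)u+u\,(u\xi_\nu)F\bigr).
$$
By induction and Lemma~\ref{cramer}, $\xi^\alpha f$ is $u^{r-2|\alpha|}$ times a tame function. The number of terms in \eqref{omega} is polynomial in $N$. This proves the first assertion.

On the set $u\ne0$ we have $dF\wedge dy=\sum_\nu(\xi_\nu F)\,de_\nu\wedge dy$ for any function $F$. Together with $\partial(d\eta_\nu)=-de_\nu$, this gives the required identity. On the set $u=0$ both terms of the identity vanish.
\end{proof}

\subsection{Proof of Proposition~\ref{upper}}

1. By Connes' computation of the cyclic cohomology of $C^\infty(X)$ \cite{Con85}, the restriction of $\varphi$ to this algebra has the form
$$
 \sum_{j\le n}Z_j\circ\pi+(b+B)\chi .
$$
Here the $Z_j$ are closed currents, and $\chi$ is a finite collection of continuous normalized cochains. Since $X$ is connected, $Z_n=c_0\int_X$ for a constant $c_0$. The condition $\langle\beta,\varphi\rangle\ne0$ means that $c_0\ne0$. Choose $k\ge n$ that bounds the degrees of all components of $\varphi$ and $\chi$, and put $r=2k+5$. These numbers do not depend on $m$.

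2. We construct tame chains $z_j\in C_j(\cK)$, $j\le k+1$, such that
\begin{equation}\label{cycle}
 \pi z_j=\omega_j\quad(j\le k+1),\qquad bz_{j+1}+\partial z_j+Bz_{j-1}=0\quad(j\le k).
\end{equation}
Take $z_j=0$ for $j<n$ and $z_n=\varepsilon\omega_n$. Suppose that the chains are constructed up to degree $j\le k$, and put $t=\partial z_j+Bz_{j-1}$. The two preceding equations in \eqref{cycle} give $bt=0$. By \eqref{hkr} and Lemma~\ref{closed}, $\pi t=\partial\omega_j+d\omega_{j-1}=0$. Hence we can put $z_{j+1}=\varepsilon\omega_{j+1}-t'$, where $t'$ is provided by Lemma~\ref{solve}.

3. Let $\bar z=\sum_j\res z_j$. By \eqref{cycle}, $(b+B)\bar z$ vanishes in all degrees up to $k$. Moreover, $\bar z$ has no components of degree less than $n$. Thus
$$
 \varphi(\bar z)=c_0\int_X\res(f\,dy).
$$
By Lemma~\ref{growth}, this integral is $O(e^{\delta N})$ for each $\delta>0$.

4. Write $\res(dy)=\rho\,\vol$. Define a smooth function $\gamma$ on $X$ by the condition that $d\zeta_1\cdots d\zeta_{p-n}$ is $\gamma$ times the normal volume form. Extend it to $\RR^p$ and use it in the definition of $f$. Elimination of the sites, as in Lemma~\ref{cramer}, gives $\res J=\pm\gamma\rho$. Hence
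$$
 \int_X(\gamma\rho)^{r+1}W_N^{-r}\,\vol=O(e^{\delta N}).
$$
The exponent $r+1$ is even. We can choose finitely many systems $\zeta$ so that the corresponding functions $\gamma$ have no common zero. The sum of $\rho^2$ over all choices of the coordinates $y$ is the square of the Hilbert--Schmidt norm of $\Lambda^lDG^N$. Adding the estimates for all these choices, we obtain \eqref{integral}. \qed

\section{Volume growth for positive entropy}\label{s5}

\begin{proposition}\label{lower}
Suppose that $\htop(g)>0$. Then for every $r$ there exist $m$ and $l$ such that the integral in \eqref{integral} is bounded below by an exponentially growing function of $N$.
\end{proposition}

\begin{proof}
1. Choose an ergodic invariant measure $\mu$ of entropy $h>0$. By Ruelle's inequality it has positive Lyapunov exponents. Let $l$ be their number, counted with multiplicity, $\lambda$ their sum, and $\lambda_0$ the smallest of them. Fix $\epsilon>0$, small compared with $\lambda_0$. Below $C$ denotes constants that depend only on $n$.

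By the multiplicative ergodic theorem, $m^{-1}\int\log w\,d\mu\to\lambda$ as $m\to\infty$. Fix $m$ such that $\int\log w\,d\mu<m(\lambda+\epsilon)$, and write $L=mN$.

We use Lyapunov charts \cite[Theorem~S.3.1]{KM}. For $\mu$-almost all $x$ there is an embedding $\Phi_x$ of the ball of radius $\kappa(x)$ in $\RR^l\times\RR^{n-l}$ into $X$ with the following properties:
\begin{itemize}
\item $\Phi_x(0)=x$, the derivative $D\Phi_x$ is uniformly bounded, $\|D\Phi_x^{-1}\|\le\kappa(x)^{-1}$, and $\kappa(gx)\ge e^{-\epsilon}\kappa(x)$;
\item the map $\Phi_{gx}^{-1}g\Phi_x$ is $\epsilon$-close in $C^1$ to a linear map $P_x\oplus Q_x$, where
$$
 \|P_x^{-1}\|\le e^{-\lambda_0+\epsilon},\qquad|\det P_x|\ge e^{\lambda-n\epsilon},\qquad\|Q_x\|\le e^\epsilon .
$$
\end{itemize}
By the ergodic theorem for $G$ and Egorov's theorem, there is a set $Y$ of positive measure on which $\kappa$ is bounded away from zero and $W_N\le e^{(\lambda+\epsilon)L}$ for all large $N$.

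2. Let $x\in Y$. Put $\tau_i=e^{-6\epsilon L+4\epsilon i}$ for $0\le i\le L$. In the chart at $g^ix$ consider the box $R_i$, the product of the balls of radius $\tau_i$ in $\RR^l$ and $\RR^{n-l}$. For large $N$ all these boxes lie in the domains of the charts, and their diameters tend to zero uniformly.

Take a graph in $R_i$ of a map of the first ball to the second with Lipschitz constant at most one. For small $\epsilon$ we have
$$
 e^{\lambda_0-\epsilon}-3\epsilon\ge e^{4\epsilon}\ge e^\epsilon+2\epsilon .
$$
It follows that the image of this graph contains a graph of the same kind in $R_{i+1}$. The Jacobian of the induced map between the $\RR^l$-coordinates is at least $e^{\lambda-C\epsilon}$.

Start with a horizontal disc in $R_0$. Its points whose first $L$ iterates stay in the boxes are mapped onto a graph over the ball of radius $\tau_L\ge\tau_0$. Let $U(x)\subset X$ be the union of these points over all horizontal discs. The distortion of the charts is at most $e^{C\epsilon L}$. The Jacobian estimate, the change of variables formula on each disc, and Fubini's theorem give
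$$
 \inf_{U(x)}\|\Lambda^lDg^L\|\ge e^{(\lambda-C\epsilon)L},\qquad
 \int_{U(x)}\|\Lambda^lDg^L\|\,\vol\ge e^{-C\epsilon L}.
$$
The orbits of points of $U(x)$ remain uniformly close to that of $x$, and $\log w$ is continuous. Hence $W_N\le e^{(\lambda+2\epsilon)L}$ on $U(x)$ for large $N$. Therefore
\begin{equation}\label{onebox}
 \int_{U(x)}\|\Lambda^lDG^N\|^{r+1}W_N^{-r}\,\vol\ge e^{-C(r+1)\epsilon L}.
\end{equation}

3. By Katok's entropy formula \cite[Theorem~1.1]{Kat}, there is $\delta_0>0$ such that for all large $L$ the set $Y$ contains at least $e^{(h-\epsilon)L}$ points that are $(L,\delta_0)$-separated. For large $N$ the corresponding sets $U(x)$ are disjoint. Adding the inequalities \eqref{onebox}, we obtain the lower bound $\exp\bigl((h-\epsilon-C(r+1)\epsilon)L\bigr)$. It grows exponentially if $\epsilon$ was chosen small enough.
\end{proof}

Propositions~\ref{upper} and~\ref{lower} give the implication (c)$\Rightarrow$(a). This completes the proof of Theorem~\ref{main}.

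\section{Index formula}\label{s6}

The codifferential of $g$ preserves the canonical orientation of $S^*M$, even if $M$ is not orientable. We first compare the entropies.

\begin{lemma}\label{entropy}
The diffeomorphisms induced by $g$ on $S^*M$ and $S^*M\times\mathbb{S}^1$ have topological entropy $\htop(g)$.
\end{lemma}

\begin{proof}
By Bowen's inequality \cite{Bow}, it suffices to show that the entropy of the fibers of $S^*M$ is zero. Given $\delta>0$, a bounded number of hyperplanes cut each fiber into cells of diameter less than $\delta$. Their preimages under $N$ iterates are $O(N)$ hyperplanes in one fiber. These cut it into polynomially many cells, counting cells of all dimensions. So the cardinality of an $(N,\delta)$-separated subset of a fiber is polynomial in $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thindex}]
1. Let $\htop(g)=0$. By Lemma~\ref{entropy} and Sec.~\ref{s3}, the Todd class extends to a local algebra $\cA$ over $X=S^*M\times\mathbb{S}^1$. The class $[\sigma(D)]$ is the suspension of $\sigma(D)$, and lies in $K_0(\overline A)=K_0(\cA)$. Thus both sides of \eqref{index} are homomorphisms on $K_1(C(S^*M)\rtimes\ZZ)$.

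This group is generated by symbols that are finite sums together with their inverses. This follows from the Pimsner--Voiculescu sequence \cite{PV}; see also \cite[Sec.~8.3]{SS}. On such symbols the two homomorphisms agree by the theorem of Savin and Sternin \cite{SS}. (Their shift acts on functions. It differs from ours by a positive factor, which can be deformed to one.) Hence the two homomorphisms are equal.

2. Let $\htop(g)>0$. Then $\dim M\ge2$, so $S^*M$ is connected. The Todd class pairs nontrivially with the Bott element of $S^*M\times\mathbb{S}^1$. By the Atiyah--Singer formula, the Bott element of $S^*M$ is the symbol of a pseudodifferential operator of index $\pm1$. So in both cases a cocycle as in the statement would satisfy condition (c) of Theorem~\ref{main}. This contradicts Lemma~\ref{entropy}.
\end{proof}

\paragraph{An explicit form.}
Suppose that the Todd class of the mapping torus of $g$ equals one, and put $q=\dim M$. Then the formula of \cite[Sec.~7.2]{SS} reads
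\begin{equation}\label{series}
 \ind D=\frac{(q-1)!}{(2\pi i)^q(2q-1)!}\int_{S^*M}\tr(\sigma^{-1}d\sigma)_0^{2q-1},\qquad\sigma=\sigma(D).
\end{equation}
If $\htop(g)=0$, the same argument, with $X=S^*M$ and the cocycle \eqref{fund}, proves \eqref{series} for every elliptic operator. Substituting $\sigma^{-1}=\sum b_kT^k$ turns the right-hand side into a multiple series of integrals of continuous forms. By the estimate in Sec.~\ref{s3}, this series converges absolutely.

\section{Examples. Remarks}

\subsection{Examples}

1. Let $g$ be the time-one map of the gradient flow of a Morse function. Its derivatives grow exponentially at the critical points, so the smooth crossed products of \cite{Schw} are not available. Its entropy is zero, and formula \eqref{index} holds for all elliptic operators. The same is true for all Morse--Smale diffeomorphisms.

2. The example of \cite[Sec.~8.1]{SS} uses Arnold's cat map, which has positive entropy. Hence the Todd class does not extend in that example.

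For the fundamental class of $\mathbb{T}^2$ and the cat map, the obstruction can be seen directly. Let $\pi_1,\pi_2$ be the coordinate projections of the torus. The map $(\pi_1\circ g^N,\pi_2)$ has exponentially growing degree. The pull-back of the Bott projection by this map grows subexponentially in every local algebra, by Lemma~\ref{powers} and Fourier expansion. This is essentially Gromov's observation mentioned in the introduction. The construction of Sec.~\ref{s4} replaces it when there is no growth in homology.

\subsection{Remark. Finitely summable Fredholm modules}

\begin{corollary}
Let $\htop(g)>0$, and let $(\mathcal H,F)$ be a Fredholm module over $C(X)\rtimes\ZZ$ whose index pairing with the Bott element is nonzero. Then it is not $s$-summable over $C^\infty(X)\rtimes\ZZ$ for any $s<\infty$.
\end{corollary}

\begin{proof}
We can assume that the module is unital and $F^2=1$. If it were $s$-summable, the elements $a$ such that $[F,a]$ belongs to the Schatten class $\mathcal L^s$ would form a local Banach algebra. The Chern character of the module is a continuous cocycle on this algebra, and it computes the index pairing \cite{Con85}. This contradicts Theorem~\ref{main}.
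\end{proof}

In particular, for positive entropy the $K$-homology class defined by the operators \eqref{op} has no representative that is finitely summable over the algebra of smooth symbols. This is so although the pseudodifferential operators of order $-1$ belong to a Schatten class.

\subsection{Remark. Other groups}

The proof of (c)$\Rightarrow$(a) uses only smooth functions and the powers of one unitary shift. Therefore it applies to any discrete group $\Gamma$ of orientation-preserving diffeomorphisms of $X$ and to any $C^*$-completion of $C^\infty(X)\rtimes\Gamma$. If some element of $\Gamma$ has positive entropy, then the transverse fundamental class extends to no local subalgebra of this completion. Thus the construction of \cite{Con86}, which passes to the bundle of metrics, cannot in general be replaced by a continuous cocycle on a local algebra over $X$ itself.

\subsection{Remark. The assumptions}

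Continuity of the cocycles is used in Lemma~\ref{growth}, and we make no assertion about discontinuous cocycles. The implication (a)$\Rightarrow$(b) depends on Yomdin's theorem, and hence on the diffeomorphism being of class $C^\infty$. For positive entropy the index of an elliptic operator can still be found by deforming its symbol to one with a finite inverse, as in \cite[Sec.~8.3]{SS}. Theorem~\ref{thindex} shows that this deformation cannot be avoided by extending the cocycle.

\end{document}
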